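\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}

\def\BC{\mathbb{C}}
\def\BK{\mathbb{K}}
\def\BN{\mathbb{N}}
\def\BZ{\mathbb{Z}}
\def\CC{\mathcal{C}}
\def\CO{\mathcal{O}}
\def\CP{\mathcal{P}}
\def\CR{\mathcal{R}}
\def\CS{\mathcal{S}}
\def\CV{\mathcal{V}}
\def\oCS{\mathring{\mathcal{S}}}
\def\St{\mathcal{S}^{\mathrm{str}}}
\def\bn{\boldsymbol{n}}
\def\bE{\bar{E}}
\def\fg{\mathfrak{g}}
\def\Rep{\mathrm{Rep}}
\def\Sym{\mathrm{Sym}}
\def\CT{\mathrm{CT}}
\def\loc{\mathrm{loc}}
\def\ep{\epsilon}

\begin{document}

\title[The exact range of the wheel conditions]{Shuffle algebras for quivers: the exact range of the wheel conditions}
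\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all values of the parameters, in an arbitrary field, for which the shuffle algebra of a connected doubled quiver is generated in minimal degree. Unless the quiver is a cycle, this happens if and only if no closed walk in the doubled quiver has weight $1$. We also find all subtori for which the localized $K$-theoretic Hall algebra is isomorphic to this shuffle algebra. For most of the remaining subtori, we describe the Hall algebra by explicit conditions in more than three variables.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $Q$ be a quiver with vertex set $I$ and non-empty edge set $E$, possibly with loops and multiple edges. Its double has arrow set $\bE=E\sqcup E^*$, where $e^*$ is the reverse of $e$ and $e^{**}=e$. Fix a field $\BK$ and elements $q,t_e\in\BK^\times$, and put $t_{e^*}=q/t_e$. We call $t_h$ the \textbf{weight} of $h\in \bE$. A \textbf{closed walk} is a non-empty cyclic sequence of composable arrows of $\bE$, and its weight is the product of their weights. A \textbf{loop} will mean a loop in $\bE$. The space
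$$
\CV=\bigoplus_{\bn\in\BN^I}\BK[z_{i1}^{\pm1},\dots,z_{in_i}^{\pm1}]^{\mathrm{sym}}_{i\in I}
$$
carries the Feigin--Odesskii shuffle product \cite{FO} associated to
$$
\zeta_{ij}(x)=\left(\frac{1-xq^{-1}}{1-x}\right)^{\delta_{ij}}\prod_{\bE\ni h:i\to j}(1-t_hx).
$$
The \textbf{shuffle algebra} $\CS\subset\CV$ is cut out by the wheel conditions
\begin{equation}\label{eqn:wheel}
\prod_{\bE\ni h:i\to j}(z_{jb}-t_hz_{ia})\quad\text{divides}\quad R\Big|_{z_{ic}=qz_{ia}}
\end{equation}
for all triples of distinct variables $z_{ia},z_{jb},z_{ic}$. It contains the \textbf{spherical subalgebra} $\oCS$, which is generated by the Laurent polynomials in one variable.

Negu\c{t} \cite{N1} proved that $\oCS=\CS$ for generic parameters, and more generally when $\BK$ embeds in $\BC$ in such a way that $|q|<|t_e|<1$ for all $e$. The weakest hypothesis we have found in the literature is that of \cite[Theorem 2.4]{JN1}:
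\begin{equation}\label{eqn:old}
\mathrm{char}\,\BK=0,\quad\text{and no non-empty product of the weights }t_h\text{ equals }1.
\end{equation}
Our main result gives a necessary and sufficient condition. We say that $Q$ is a \textbf{cycle} if its underlying graph is a polygon with $n\geq1$ vertices.

\begin{theorem}\label{thm:main}
Let $Q$ be connected, let $\BK$ be any field, and let $q,t_e\in\BK^\times$.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=*]
\item If $Q$ is not a cycle, then $\oCS=\CS$ if and only if no closed walk has weight $1$.
\item Let $Q$ be a cycle with $n$ vertices, and let $A,B$ be the weights of the two ways of going around it once. Then $\oCS=\CS$ if and only if none of $q,A,B$ is a root of unity and, in the case $n=1$, also $q^{-1}\notin\{A,B\}$.
\end{enumerate}
\end{theorem}

Even in characteristic $0$, these conditions are weaker than \eqref{eqn:old}. For instance, (a) holds for two adjacent vertices carrying loops of weights $t$ and $t^{-1}$, the parameters being otherwise generic. Part (b) even allows closed walks of weight $1$.

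\subsection{}
The geometric counterpart of $\CS$ is the $K$-theoretic Hall algebra $K$ of $Q$ (see \cite{SV1,VV} and Subsection \ref{sub:kha}). It is an algebra over $\Rep_T=\BZ[q^{\pm1},t_e^{\pm1}]_{e\in E}$, where $T=\BC^*\times(\BC^*)^E$. For a subtorus $H\subset T$ and $\BK=\mathrm{Frac}(\Rep_H)$, there is a localized version $K_{H,\loc}$ and a homomorphism $\iota_H:K_{H,\loc}\to\CS$. By \cite{N1,VV,Z}, it is an isomorphism under the hypotheses recalled above. Here the exact range is larger than in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:torus}
For any subtorus $H\subset T$, the map $\iota_H:K_{H,\loc}\to\CS$ is an isomorphism if and only if no closed walk of length two has weight $1$ and no loop has weight $q^{-1}$.
\end{theorem}

Outside this range, the wheel conditions must be strengthened. In Definition \ref{def:string} we introduce explicit \textbf{string conditions}, which cut out a subspace $\oCS\subset\St\subset\CS$. If no loop has weight in $q^{\BZ}$, they simply say that
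$$
\prod_{a=0}^{k-2}\ \prod_{h:i\to j}(z_{jb}-t_hq^ax)\quad\text{divides}\quad R\Big|_{z_{i1}=x,\ z_{i2}=qx,\ \dots,\ z_{ik}=q^{k-1}x}
$$
for all $i,k$ and all remaining variables $z_{jb}$. Let $\CR$ be the ring obtained from $\Rep_T$ by inverting $1-q^k$ for all $k\geq1$ and $1-t_h$ for all loops $h$. A subscript on $\CV,\CS,\oCS,\St$ will indicate the coefficient ring.

\begin{theorem}\label{thm:kha}
For every $\CR$-algebra $\BK$ which is an integral domain, we have
$$
K\otimes_{\Rep_T}\BK\xrightarrow{\ \sim\ }\St_\BK.
$$
In particular, $K\otimes_{\Rep_T}\CR\cong\CS_\CR$, and $K_{H,\loc}\cong\St$ for every subtorus $H$ on which $q$ and the weights of all loops are non-trivial.
\end{theorem}

We do not describe $K$ where $q$ is a root of unity or a loop has weight $1$. Nor do we give explicit equations for $\oCS$ when it is smaller than $\St$.

\subsection{}
Let us indicate which ingredients come from earlier work. Filtering symmetric polynomials by their values on geometric progressions is a classical method, see \cite{FHHSY}. Negu\c{t} \cite{N4} used it to find generators for an integral shuffle algebra of the Jordan quiver. Jindal and Negu\c{t} \cite[Theorem 2.6]{JN1} extended this to all quivers in characteristic $0$, provided that no loop has weight in $q^\BZ$. Theorem \ref{thm:gen} follows their argument and uses their generators up to scalars; the normalization which removes that proviso is new. The case $\BK=\CR$ of Theorem \ref{thm:kha} is close to their description of the loop-nilpotent Hall algebra \cite[Theorem 2.7]{JN1}. The stratification in Section \ref{sec:kha} is the one used in \cite{D,SV2}.

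Sufficient conditions for spherical generation in the additive setting are given in \cite{JN2,MW}. For one special choice of weights, $\oCS$ is described in \cite{N2} by conditions in many variables, and \cite{N3} gives a non-explicit description of $\oCS$ for arbitrary weights. We know of no earlier necessary and sufficient condition valid for all quivers.

\subsection{}
The paper is organized as follows.
\begin{itemize}[leftmargin=*]
\item Section \ref{sec:setup} fixes notation and lists the known facts that we use.
\item Section \ref{sec:strings} introduces $\St$, finds generators for it, and decides when $\St=\CS$.
\item Section \ref{sec:spherical} decides when $\oCS=\St$, and proves Theorem \ref{thm:main}.
\item Section \ref{sec:kha} proves Theorems \ref{thm:torus} and \ref{thm:kha}.
\end{itemize}

\section{Shuffle algebras and $K$-theoretic Hall algebras}\label{sec:setup}

\subsection{}
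To treat cycles, we need a slight generalization of doubled quivers. A \textbf{datum} over an integral domain $\BK$ consists of:
\begin{itemize}[leftmargin=*]
\item a finite set $I$ of colors, a permutation $\sigma$ of $I$, and $q\in\BK^\times$;
\item a finite non-empty set $\bE=E\sqcup E^*$ of arrows between colors, with weights $t_h\in\BK^\times$;
\item a permutation $h\mapsto h^*$ of $\bE$, which interchanges $E$ and $E^*$ and takes an arrow $i\to j$ of weight $t$ to an arrow $j\to\sigma(i)$ of weight $q/t$.
\end{itemize}
A doubled quiver is a datum with $\sigma=\mathrm{id}$. The variable $z_{ia}$ has color $i$. If $u$ has color $i$, we give $q^au$ the color $\sigma^a(i)$. For $u,v$ of colors $i,j$, set
$$
D(u,v)=\prod_{h:i\to j}\Big(1-\frac{t_hu}v\Big),\qquad [u,v]=\Big(1-\frac uv\Big)^{\delta_{ij}},\qquad \zeta(u,v)=\frac{[u,qv]}{[u,v]}D(u,v).
$$
Write $\doteq$ for equality up to an invertible constant times a monomial. Then
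\begin{equation}\label{eqn:dual}
D(v,qu)\doteq D(u,v),\qquad D(qu,qv)=D(u,v).
\end{equation}
The shuffle product is
$$
R*R'=\sum R(U)R'(U')\prod_{u\in U,\,v\in U'}\zeta(u,v),
$$
where the sum runs over all splittings $U\sqcup U'$ of the set of variables with the appropriate numbers of each color. The wheel conditions defining $\CS$ say that $D(u,y)$ divides $R|_{v=qu}$, for all distinct variables $u,v,y$ such that $v$ has the color of $qu$. For doubled quivers this is \eqref{eqn:wheel}.

Our divisibility conditions all concern products of binomials $1-cu/v$, with $c\in\BK^\times$ and $u\neq v$. Such divisibility can be tested over $\mathrm{Frac}\,\BK$, and it survives any change of coefficient ring.

\subsection{}
Let $\CP_{\bn}\supset\CV_{\bn}$ be the ring of all Laurent polynomials in the $z_{ia}$, $a\leq n_i$. Write $\Sym$ for the sum over color-preserving permutations, and put
$$
\Delta^\pm=\prod_{i\in I}\prod_{a<b}\big(1-(z_{ia}/z_{ib})^{\pm1}\big),\qquad \partial(f)=\Sym\big[f/\Delta^+\big].
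$$
The map $\partial:\CP_{\bn}\to\CV_{\bn}$ is $\CV_{\bn}$-linear, and $\partial(1)=1$. For a total order $\prec$ on the variables, let $\pi_\prec=\prod_{u\prec v}[u,qv]D(u,v)$. Since $\prod_{u\prec v}[u,v]\doteq\Delta^+$, we have
\begin{equation}\label{eqn:J}
\oCS_{\bn}=\partial(J),\quad\text{where }J\subset\CP_{\bn}\text{ is the ideal generated by all the }\pi_\prec.
\end{equation}

\subsection{}\label{sub:kha}
Now consider a doubled quiver. Let $Z$ be the space of representations of $Q$ of dimension $\bn$, let $G=\prod_iGL_{n_i}(\BC)$, and let $\fg$ be its Lie algebra. A point of $T^*Z$ is a collection of linear maps $(\phi_h)_{h\in\bE}$, and the moment map is $\mu=\sum_{e\in E}(\phi_e\phi_{e^*}-\phi_{e^*}\phi_e)$. The group $T\times G$ acts so that the matrix entries of $\phi_h$, for $h:i\to j$, are functions of weights $t_hz_{ia}/z_{jb}$. By definition,
$$
K=\bigoplus_{\bn}K_{T\times G}(\mu^{-1}(0)),
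$$
where $K$-theory is that of equivariant coherent sheaves. Pushing forward to $T^*Z$ gives a map $\iota:K\to\CV_{\Rep_T}$ of $\CV_{\bn}$-modules in each degree. The character of the global sections of a sheaf $\mathcal F$ is
\begin{equation}\label{eqn:char}
\iota(\mathcal F)\Big/\prod_{h:i\to j}\prod_{a,b}(1-t_hz_{ia}/z_{jb}).
\end{equation}
We will use two known facts \cite[Propositions 2.7 and 2.11]{N1}. First, $\iota$ is an algebra homomorphism, and it is bijective in the degrees with one variable. Second, by a theorem of Zhao \cite{Z},
\begin{equation}\label{eqn:zhao}
\iota(K)\subset\CS_{\Rep_T}.
\end{equation}
We also use the localization sequence, and homotopy invariance for torsors under equivariant vector bundles \cite{T}.

If $H\subset T$ is a subtorus, then $K_{H\times G}(X)=K_{T\times G}(X\times T/H)$, and $T/H$ is a product of copies of $\mathbb A^1\setminus0$. The localization sequence therefore gives
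\begin{equation}\label{eqn:H}
K_{H,\loc}=K\otimes_{\Rep_T}\mathrm{Frac}(\Rep_H).
\end{equation}

\begin{lemma}\label{lem:two}
Let $\BK$ be a field. If $q=1$, or if some loop has weight $1$, then $K\otimes\BK\to\CS$ is not surjective. In particular $\oCS\neq\CS$.
\end{lemma}

\begin{proof}
Consider representations with two basis vectors $v,v'$, corresponding to variables $z,z'$. For an arrow $h$, take the point with $\phi_hv=v'$ and $\phi_{h^*}v'=v$. For a loop $h$, take also the point with $\phi_hv=v$ and $\phi_{h^*}v=v'$. All other matrix entries are $0$. Neither point lies in $\mu^{-1}(0)$, so elements of $\iota(K)$ restrict to $0$ on their stabilizers. Thus these elements vanish for $\{q=1,\ z'=t_hz\}$ and for $\{t_h=1,\ z'=qz\}$, respectively. But there are no wheel conditions in two variables.
\end{proof}

\section{String conditions}\label{sec:strings}

\subsection{}
Fix a datum. A \textbf{string} is a sequence $X=(z_0,\dots,z_{k-1})$ of distinct variables in which $z_{a+1}$ has the color of $qz_a$. We attach to it a new variable $x$ with the color of $z_0$, and write $x_a=q^ax$ for all $a\in\BZ$. The substitution of $x_a$ for every $z_a$ is denoted by $|_X$. Let
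$$
\Pi_X=\prod_{a+2\leq b}D(z_a,z_b),\qquad W_X(y)=\prod_{a=0}^{k-2}D(x_a,y).
$$
The \textbf{contraction} $\psi_X(R)$ is obtained from $R/\Pi_X$ by setting $z_0=x_0$, then $z_1=x_1$, and so on. Thus $\psi_X(R)=R|_X$ for $k\leq2$, and if $(X,y)$ is a string, then
\begin{equation}\label{eqn:right}
\psi_{(X,y)}(R)=\left[\frac{\psi_X(R)}{W_X(y)}\right]_{y=x_k}.
\end{equation}

\begin{definition}\label{def:string}
Let $\St\subset\CV$ consist of those $R$ such that, for every string $X$ and every variable $y\notin X$:
\begin{enumerate}[label=\emph{(S\arabic*)}]
\item $W_X(y)$ divides $\psi_X(R)$;
\item if $(y,X)$ is a string, then $\psi_{(y,X)}(R)$, with its new variable set to $x_{-1}$, equals
$$
\left[\frac{\psi_X(R)}{\prod_{a=1}^{k-1}D(y,x_a)}\right]_{y=x_{-1}}.
$$
\end{enumerate}
\end{definition}

By (S1) and induction on the length, all contractions are Laurent polynomials. The denominator in (S2) is $\doteq W_X(y)$ by \eqref{eqn:dual}. Condition (S2) says that a string may be contracted by starting anywhere and adding one variable at a time at either end. For $k=2$, (S1) is the wheel condition, so $\St\subset\CS$. The string conditions survive any change of coefficient ring, and
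\begin{equation}\label{eqn:sat}
\St_\BK=\CV_\BK\cap\St_{\mathrm{Frac}\,\BK}.
\end{equation}

Call the datum \textbf{non-resonant} if $D(x_a,x_b)\neq0$ for all $a,b\in\BZ$ and all colors of $x$. In this case $\psi_X(R)$ is $R|_X$ divided by the non-zero constant $\Pi_X|_X$. Then (S2) is automatic, and (S1) says that $W_X(y)$ divides $R|_X$.

\subsection{}
For $g\in\CV_{\bn}$, define
$$
P_{\bn,g}=g\prod_{u\neq v}[u,qv],
$$
where the product is over ordered pairs of distinct variables.

\begin{theorem}\label{thm:gen}
Assume that $1-q^k$ is invertible in $\BK$ for all $k\geq1$, and that $D(x_0,x_1)$ is invertible for all colors of $x$. Then $\St$ is the subalgebra of $\CV$ generated by the $P_{\bn,g}$. For any homomorphism of integral domains $\BK\to\BK'$, we have $\St_\BK\otimes_\BK\BK'\cong\St_{\BK'}$.
\end{theorem}

\begin{proof}
Steps 1 and 2 prove statements which are stable under specialization. Multiplying the weights in $E$ by a new variable $\ep$, and those in $E^*$ by $\ep^{-1}$, we may therefore assume in these two steps that the datum is non-resonant.

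\medskip\noindent\emph{Step 1: any product $P=P_{\bn^0,g_0}*P_{\bn^1,g_1}*\cdots$ lies in $\St$.}
A summand of $P$ assigns to each variable $u$ the index $c(u)$ of a factor. Since $[x_{a+1},qx_a]=0$, the summand vanishes under $|_X$ unless
\begin{equation}\label{eqn:increase}
c(z_0)<c(z_1)<\dots<c(z_{k-1}).
\end{equation}
Assume \eqref{eqn:increase}, and let $y\notin X$. For each $a\leq k-2$ we have $c(z_a)<c(y)$ or $c(y)<c(z_{a+1})$. So the summand contains the factor $D(x_a,y)$, or the factor $D(y,x_{a+1})\doteq D(x_a,y)$. Hence its numerator is divisible by $W_X(y)$. Its denominator is non-zero because $q$ is not a root of unity, and coprime to $W_X(y)$ by non-resonance. This proves (S1).

\medskip\noindent\emph{Step 2: contractions of products.}
Let $\lambda$ be a decomposition of all the variables into strings $X_1,\dots,X_r$, of lengths $k_1\geq\dots\geq k_r$, considered up to color-preserving permutations. Write $\bar\lambda=(k_1,\dots,k_r)$ and $\psi_\lambda=\psi_{X_1}\cdots\psi_{X_r}$. This makes sense on $\St$. Indeed, $\psi_X$ extends to a linear operator acting on the variables of $X$ only, so contractions of disjoint strings commute and preserve the string conditions in the other variables.

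The $c$-th \textbf{column} of $\lambda$ consists of the variables numbered $c$ in their strings. Take $\bn^c$ to be the degree of this column, and let $P$ be as in Step 1. Suppose $\psi_\nu(P)\neq0$ for some decomposition $\nu$. The first $c$ factors of $P$ contain $\sum_p\min(k_p,c)$ variables. By \eqref{eqn:increase}, a string of $\nu$ of length $l$ supplies at most $\min(l,c)$ of them. Hence $\bar\nu\leq\bar\lambda$ in the dominance order. If $\bar\nu=\bar\lambda$, then the $c$-th column of $\nu$ must fill the $c$-th factor for every $c$. In that case $\nu=\lambda$, and only one summand survives.

We compute that summand. Take two strings $X,Y$ of lengths $k\geq l$, with new variables $x,y$. In the following products, $0\leq a<k$ and $0\leq b<l$. The pair contributes
\begin{gather*}
\frac{\prod_{a\leq b}[x_a,y_{b+1}]}{\prod_{a<b}[x_a,y_b]}=\prod_b[x_{-1},y_b],\qquad
\frac{\prod_{b\leq a}[y_b,x_{a+1}]}{\prod_{b<a}[y_b,x_a]}=\prod_b[y_b,x_k],\\
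\prod_{a<b}D(x_a,y_b)\prod_{b<a}D(y_b,x_a)\doteq\prod_bW_X(y_b).
\end{gather*}
The first two identities telescope, and the third follows from \eqref{eqn:dual}. So the total contribution is $G(X,Y)=\prod_bG_X(y_b)$, where
$$
G_X(y)=[x_{-1},y]\,[y,x_k]\,W_X(y).
$$
A single string $X$ contributes $\Pi_X|_X$, which $\psi_X$ cancels, times
$$
\prod_{a=0}^{k-2}D(x_a,x_{a+1})\prod_{0\leq a<b<k}\frac{[x_a,x_{b+1}]}{[x_a,x_b]}.
$$
This becomes a unit of $\BK$ at $\ep=1$. Returning to the original datum, we get
\begin{equation}\label{eqn:lead}
\psi_\lambda(P)=\kappa\,G_\lambda\prod_cg_c(c\text{-th column}),\qquad G_\lambda=\prod_{p<p'}G(X_p,X_{p'}),
\end{equation}
where $\kappa\doteq1$ does not depend on the $g_c$.

Let $\Lambda_\lambda$ be the ring of Laurent polynomials in the $r$ new variables which are symmetric in strings of equal length and equal initial color. The products $\prod_cg_c$ in \eqref{eqn:lead} span a subring of $\Lambda_\lambda$. It contains the symmetric Laurent polynomials in the strings of given initial color and length $>c$, for each $c$. Dividing the generating series of their elementary symmetric functions for consecutive values of $c$, we see that the subring is all of $\Lambda_\lambda$.

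\medskip\noindent\emph{Step 3: the filtration.}
Choose a total order on decompositions which refines the lexicographic order on the partitions $\bar\lambda$. Suppose that $R\in\St$ satisfies $\psi_\nu(R)=0$ for all $\nu>\lambda$. We claim that $G_\lambda$ divides $\psi_\lambda(R)$.

Fix $p$, and write $X=X_p$, $k=k_p$ and $R_p=\psi_{X_1}\cdots\psi_{X_p}(R)$. For each remaining variable $y$, the quotient $R_p/W_X(y)$ is a Laurent polynomial by (S1). It vanishes at $y=x_k$ and at $y=x_{-1}$ whenever the colors match. Indeed, by \eqref{eqn:right} and (S2), these values are $\doteq\psi_\nu(R)$ for decompositions with lengths $k_1,\dots,k_{p-1},k+1,1,\dots,1$, and such $\nu$ exceed $\lambda$. As $q^{k+1}\neq1$, it follows that $\prod_yG_X(y)$ divides $R_p$. The remaining contractions only divide by polynomials that do not involve $x$, so $G(X_p,X_{p'})$ divides $\psi_\lambda(R)$ for all $p'>p$. These factors are coprime for different pairs $(p,p')$, and the claim follows.

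Both $\psi_\lambda(R)$ and $\kappa G_\lambda$ are contractions of symmetric Laurent polynomials, so their ratio lies in $\Lambda_\lambda$. By Steps 1 and 2, we can subtract from $R$ a combination of products $P$ so that $\psi_\nu(R)=0$ for all $\nu\geq\lambda$. For the smallest decomposition, $\psi_\lambda$ is the identity. Descending induction thus proves the first assertion.

We have also shown that $\St_{\bn}$ has a finite filtration whose quotients are identified with the free modules $\Lambda_\lambda$. These identifications are compatible with change of coefficients, which proves the second assertion.
\end{proof}

For a doubled quiver, the theorem applies over $\mathrm{Frac}(\Rep_T)$. By \eqref{eqn:sat} and specialization, we get $\oCS\subset\St$ for all values of the parameters.

\begin{proposition}\label{prop:wheel}
Suppose that no closed walk of length two has weight $1$, and that $D(x_0,x_2)\neq0$ for all colors of $x$. Then $\St=\CS$.
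\end{proposition}

\begin{proof}
We may work over a field. A common root of $D(x_0,y)$ and $D(x_1,y)$ would come from arrows $h:i\to j$ and $h':\sigma(i)\to j$ with $t_h=qt_{h'}$. Then $h^*h'$ would be a closed walk of weight $1$. Hence
\begin{equation}\label{eqn:coprime}
D(x_a,y)\text{ and }D(x_{a+1},y)\text{ are coprime.}
\end{equation}

Let $R\in\CS$. We prove (S1) by induction on the length of $X$. If $(Y,u,v)$ is an initial segment of $X$, where $Y$ has length $l\geq1$, then $\psi_Y(R)/W_Y(u)W_Y(v)$ is a Laurent polynomial. We may specialize $u$ and $v$ in it in any order, so
\begin{equation}\label{eqn:domino}
\psi_{(Y,u,v)}(R)=\frac1{D(x_{l-1},x_{l+1})}\left[\frac{\psi_Y(R|_{v=qu})}{W_Y(u)W_Y(qu)}\right]_{u=x_l}.
\end{equation}
Fix a linear factor $\ell$ of $W_X(y)$, and let $\Sigma$ be the set of $a\in\{0,\dots,k-2\}$ such that $\ell$ divides $D(x_a,y)$. By \eqref{eqn:coprime}, the pairs $(z_a,z_{a+1})$ with $a\in\Sigma$ are disjoint. Let $R_\Sigma$ be obtained from $R$ by setting $z_{a+1}=qz_a$ for all $a\in\Sigma$. The wheel conditions make $R_\Sigma$ divisible by each $D(z_a,y)$ with $a\in\Sigma$. These polynomials are pairwise coprime, so their product divides $R_\Sigma$.

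By \eqref{eqn:right} and \eqref{eqn:domino}, $\psi_X(R)$ is obtained from $R_\Sigma$ by substitutions and by exact divisions by polynomials not involving $y$. It is therefore divisible by $\prod_{a\in\Sigma}D(x_a,y)$, which contains the full power of $\ell$ in $W_X(y)$. This proves (S1).

We now prove (S2) for a string $X=(z_0,\dots,z_k)$, by induction on $k$. The case $k=1$ is trivial. We must show that the contraction of $R/\Pi_X$ is the same whether $z_k$ or $z_0$ is specialized last. By induction, both computations may begin by contracting any string $Y$ inside $(z_1,\dots,z_{k-1})$. Let $f$ be the result of contracting $Y$ in $R/\Pi_X$, and treat $x$ as a constant.

If $D(x_0,x_k)\neq0$, take $Y=(z_1,\dots,z_{k-1})$. By (S1), $f$ is a Laurent polynomial divided by $D(z_0,z_k)$. It is thus regular at $(x_0,x_k)$, and the two values agree.

If $D(x_0,x_k)=0$, then $k\geq3$, and $D(x_0,x_{k-1})=D(x_1,x_k)\neq0$ by \eqref{eqn:coprime}. Take $Y=(z_1,\dots,z_{k-2})$ and write $(u,v,w)=(z_0,z_{k-1},z_k)$. Then
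$$
f\doteq\frac{\psi_Y(R)}{W_Y(u)W_Y(v)W_Y(w)}\cdot\frac1{D(x_{k-2},w)\,D(u,v)\,D(u,w)},
$$
and the first fraction is a Laurent polynomial. At the point $(x_0,x_{k-1},x_k)$, use the local coordinates
$$
\alpha=u-x_0,\qquad\beta=w-qv,\qquad s=w-q^ku.
$$
Of the last three denominators, only $D(u,w)$ vanishes there. So $f=\rho/s^d$ with $\rho$ regular, where $d$ is the order of vanishing of $D(u,w)$.

The restriction of $f$ to $\alpha=0$ is regular, by (S1) for the string $(u,Y)$. The restriction of $f$ to $\beta=0$ is also regular, because $D(v,u)\doteq D(u,qv)$ divides $R|_{w=qv}$ and is coprime to $W_Y(u)W_Y(v)W_Y(qv)$. Hence
$$
\rho\in(\alpha,s^d)\cap(\beta,s^d)=(\alpha\beta,s^d),
$$
that is, $f=f_0+\alpha\beta f_1/s^d$ with $f_0,f_1$ regular. The two values to be compared are the limits of $f$ along the lines $\{u=x_0,\ v=x_{k-1}\}$ and $\{v=x_{k-1},\ w=x_k\}$. Both lines lie in $\alpha\beta=0$, and neither lies in $s=0$. So both limits equal the value of $f_0$.
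\end{proof}

For a doubled quiver, $D(x_0,x_2)=0$ means that some loop has weight $q^2$, or equivalently that its reverse has weight $q^{-1}$. Proposition \ref{prop:wheel} applies to generic parameters, so
\begin{equation}\label{eqn:generic}
\St_{\Rep_T}=\CS_{\Rep_T},\qquad\St_\CR=\CS_\CR.
\end{equation}

\begin{proposition}\label{prop:converse}
Consider a doubled quiver over a field, such that $q$ is not a root of unity and no loop has weight $1$. If some loop has weight $q^{-1}$, or some closed walk of length two has weight $1$, then $\St\neq\CS$.
\end{proposition}

\begin{proof}
Let $\mathfrak a\subset\CP_{\bn}$ be the intersection of the ideals $(v-qu,D(u,y))$, so that $\CS_{\bn}=\mathfrak a\cap\CV_{\bn}$. Let $p$ be a point whose coordinates of each color are distinct, and let $f\in\CP_{\bn}$ lie in the localization $\mathfrak a_p$. Choose $\chi\in\CP_{\bn}$ such that $\chi f\in\mathfrak a$, $\chi(p)\neq0$, and $\chi$ vanishes to high order at the other permutations of $p$. Then $\Sym[\chi f]$ lies in $\CS$ and agrees with $\chi f$ to high order at $p$. So it suffices to find $f\in\mathfrak a_p$ whose multiples by local units violate a string condition at $p$.

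Suppose that $d\geq1$ loops at a vertex $i$ have weight $q^2$. Take three variables of color $i$, and $p=(1,q,q^2)$. With $\alpha=z_1-qz_0$ and $\beta=z_2-qz_1$, we have $\mathfrak a_p=(\alpha,\beta^d)\cap(\beta,\alpha^d)$. Take $f=\alpha^d$. The contraction of $f/D(z_0,z_2)$ is zero if we first set $\alpha=0$, and non-zero if we first set $\beta=0$. Thus (S2) fails.

Otherwise, no loop has weight $q^{-1},1,q$ or $q^2$, and there are arrows $h,h':i\to j$ with $t_h=qt_{h'}$. Let $d$ and $d'$ count the arrows $i\to j$ of weights $t_h$ and $t_{h'}$. Take $z_0,z_1,z_2$ of color $i$, $y$ of color $j$, and $p=(1,q,q^2,t_h)$. If $i=j$, then $t_h\notin\{q^{-1},1,q,q^2,q^3\}$. Hence in all cases
$$
\mathfrak a_p=\big(\alpha,(y-t_hz_0)^d\big)\cap\big(\beta,(y-t_{h'}z_1)^{d'}\big).
$$
This ideal contains $f=(y-t_{h'}z_1)^{\max(d,d')}$. But (S1) for $(z_0,z_1,z_2)$ requires a zero of order $d+d'$ at $y=t_hx$.
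\end{proof}

\section{Spherical generation}\label{sec:spherical}

\subsection{}
In this section $\BK$ is a field. We begin with the sufficient conditions.

\begin{proposition}\label{prop:acyclic}
If no closed walk of a datum has weight $1$, then $\oCS=\St=\CS$.
\end{proposition}

\begin{proof}
For any arrow $h$, the walk $h,h^*,h^{**},\dots$ closes up after $2N$ steps with weight $q^N$, where $N$ is the order of $\sigma$. So $q$ is not a root of unity. If $h:i\to\sigma(i)$ had weight $q$, then $h^*$ would be a closed walk of weight $1$. If $h:i\to\sigma^2(i)$ had weight $q^2$, then $h^*h^{**}h^{***}$ would be one. Therefore Theorem \ref{thm:gen} and Proposition \ref{prop:wheel} apply, and it remains to show that every $P_{\bn,g}$ is spherical.

Put $D_\prec=\prod_{u\prec v}D(u,v)$. At any point over $\overline\BK$, draw an arrow from $u$ to $v$ whenever $D(u,v)=0$. This graph has no oriented cycle, since one would give a closed walk of weight $1$. So some $D_\prec$ is non-zero at that point. By the Nullstellensatz, the $D_\prec$ generate the unit ideal of $\CP_{\bn}$. Since $\pi_\prec$ divides $P_{\bn,g}D_\prec$, we get $P_{\bn,g}\in J$. Then $P_{\bn,g}=\partial(P_{\bn,g})\in\oCS$ by \eqref{eqn:J}.
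\end{proof}

\begin{proposition}\label{prop:cycle}
If $Q$ is a cycle and none of $q,A,B$ is a root of unity, then $\oCS=\St$.
\end{proposition}

\begin{proof}
Identify $I$ with $\BZ/n$. After extending $\BK$ and rescaling the variables of each color, we may assume that the arrows $i\to i+1$ have weight $q_1$ and their reverses have weight $q_2$, where $q_1^n=A$ and $q_1q_2=q$. Putting $q_3=q^{-1}$, we have
$$
\zeta_{ij}(x)=\frac{(1-q_1x)^{\delta_{j,i+1}}(1-q_2x)^{\delta_{j,i-1}}(1-q_3x)^{\delta_{ij}}}{(1-x)^{\delta_{ij}}}.
$$
No $q_k$ is a root of unity, so there is a homomorphism $\langle q_1,q_2\rangle\to\BZ$ which is non-zero on all three. Two of its three values have the same sign. If this holds for $q_1$ and $q_2$, then Proposition \ref{prop:acyclic} applies. By symmetry, we may assume that it holds for $q_2$ and $q_3$.

Consider a second datum, with $\sigma(i)=i-1$ and $q'=q_1^{-1}$. Its arrows are $i\to i-1$ of weight $q_2$ and $i\to i$ of weight $q_3$, and $*$ interchanges the two families. It has the same function $\zeta$ as $Q$, hence the same spherical subalgebra. It has no closed walk of weight $1$. By Proposition \ref{prop:acyclic}, its wheel conditions cut out $\oCS$.

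When $q_1,q_2$ are independent variables, the wheel conditions of the second datum ask for vanishing at the triples $(u,q'u,q_2u)$ and $(u,q'u,q_3u)$. Up to order, and with the correct colors, these are the triples $(x,q_1x,qx)$ and $(x,q_2x,qx)$ from the wheel conditions of $Q$. So the products of the elements $P_{\bn,g}$ of $Q$ satisfy the wheel conditions of the second datum, first for independent $q_1,q_2$ and then by specialization. These products span $\St$ by Theorem \ref{thm:gen}. Hence $\St\subset\oCS$.
\end{proof}

\subsection{}
We turn to the necessary conditions, for a doubled quiver. The idea is to deform the parameters, and to find a functional which is regular on spherical elements but has a pole on $\St$.

Add at each vertex an auxiliary arrow $\omega_i:i\to i$ of weight $q^{-1}$. Let $\CO=\BK[\ep^{\pm1}]$, and let $\theta:\Rep_T\to\CO$ multiply each $t_e$, $e\in E$, by $\ep$. We use two choices of $\theta(q)$ and of a set of arrows $\Omega$:
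$$
\text{(I)}\quad\theta(q)=\ep^2q,\quad\Omega=\bE;\qquad\qquad\text{(II)}\quad\theta(q)=\ep^{-1}q,\quad\Omega=E\sqcup\{\omega_i\}_{i\in I}.
$$
In both cases, every arrow $h\in\Omega$ acquires the weight $\ep t_h$. For $f\in\CP_{\bn}$ with coefficients in $\CO$, define the Molien--Weyl constant term
$$
\Phi(f)=\CT\left[\frac{f\,\Delta^-}{\prod_{\Omega\ni h:i\to j}\prod_{a,b}(1-\ep t_hz_{ia}/z_{jb})}\right]\in\BK(\!(\ep)\!),
$$
where the fraction is expanded in powers of $\ep$. Recall that for the character $F$ of a representation of $G$, the constant term $\CT[F\Delta^-]$ is the dimension of the space of invariants.

\begin{lemma}\label{lem:pole}
Assume that $q\neq1$, that no loop has weight $1$, and that $\oCS_\BK=\St_\BK$. Then for all $R\in\CS_{\Rep_T}$, the series $\Phi(\theta R)$ is a rational function without a pole at $\ep=1$.
\end{lemma}

\begin{proof}
Fix $\bn$. The terms contributing to the constant term of a monomial divided by the denominator of $\Phi$ are indexed by the non-negative integer solutions of a linear system. The associated homogeneous system does not depend on the monomial. By Gordan's lemma and the Hilbert--Serre theorem, all $\Phi(f)$ are rational functions with a common denominator. In particular, their poles at $\ep=1$ have bounded order.

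Next, $\Phi(\partial f)=\Phi(f)$. It suffices to check this in characteristic $0$. There, for symmetric $F$ and $\bn!=\prod_in_i!$, we have
$$
\CT[\partial(f)F\Delta^-]=\tfrac1{\bn!}\CT[\partial(f)F\Delta^+\Delta^-]=\tfrac1{\bn!}\CT[\Sym(f\Delta^-)F]=\CT[fF\Delta^-].
$$
If $f$ is a multiple of $\pi_\prec$, it cancels all the denominators $1-\ep t_hu/v$ with $u\prec v$. Those with $u\succ v$ contribute only finitely many terms to the constant term. Those with $u=v$ equal $1-\ep t_h$, and do not vanish at $\ep=1$. By \eqref{eqn:J}, $\Phi$ has no pole at $\ep=1$ on $\oCS_\CO$.

Let $R\in\St_\CO$ have degree $\bn$. Its value at $\ep=1$ lies in $\St_\BK=\oCS_\BK$, so $R=R_1+(\ep-1)R_2$ with $R_1\in\oCS_\CO$. By \eqref{eqn:sat}, we have $R_2\in\St_\CO$. If $\Phi(R)$ had a pole, then $\Phi(R_2)$ would have a pole of larger order. As the orders are bounded, $\Phi$ has no poles on $\St_\CO$. Finally, $\theta(\CS_{\Rep_T})\subset\St_\CO$ by \eqref{eqn:generic}.
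\end{proof}

\begin{proposition}\label{prop:fail}
Let $Q$ be connected, with $q\neq1$ and no loop of weight $1$. Then $\oCS\neq\St$ in each of the following cases:
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $q$ is a root of unity;
\item $Q$ is a cycle, and $A$ or $B$ is a root of unity;
\item $Q$ is not a cycle, and some closed walk has weight $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pole}, it is enough to find $R\in\CS_{\Rep_T}$ such that $\Phi(\theta R)$ has a pole at $\ep=1$.

In case (1), let $q^m=1$. Use choice (II), with $m$ variables of a single color $i$, and take
$$
R=\prod_{E\ni e:i\to i}\ \prod_{a,b=1}^m(1-t_ez_{ia}/z_{ib}).
$$
This satisfies the wheel conditions by \eqref{eqn:dual}, and it cancels the denominators coming from $E$. What remains is the Hilbert series of the invariants of one $m\times m$ matrix:
$$
\Phi(\theta R)=\prod_{k=1}^m\frac1{1-\ep^kq^{-k}}.
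$$
This has a pole at $\ep=1$. From now on, we assume that $q$ is not a root of unity.

\medskip\noindent\emph{A closed walk.}
A \textbf{backtrack} in a closed walk is a cyclically consecutive pair $h,h^*$. We construct a closed walk $w$ of weight $1$ with controlled backtracks. In case (2), go around the cycle a suitable number of times; this walk has no backtracks.

In case (3), start from a closed walk of weight $1$, and delete backtracks until none is left. Each deletion divides the weight by $q$, so we reach a walk $C=h_1\cdots h_n$ of weight $q^{-\gamma}$ with $\gamma\geq0$. It is non-empty, as $q$ is not a root of unity. If $\gamma=0$, take $w=C$.

Suppose $\gamma>0$. Since $Q$ is connected and is not a cycle, $C$ visits a vertex $i$ at which at least three arrows of $\bE$ start. Otherwise, $C$ would use all the edges at each of its vertices, and these vertices would form a component which is a cycle. We may assume that $C$ begins at $i$. Among the arrows starting at $i$, choose $a\neq a'$ different from $h_n^*$, and $b\neq b'$ different from $h_1$. With $C^*=h_n^*\cdots h_1^*$, put
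$$
w=(C\,aa^*\,C^*\,bb^*)^\gamma\,C^{n+2}.
$$
Its weight is $q^{\gamma(n+2)}q^{-\gamma(n+2)}=1$. Its only backtracks are the displayed pairs $aa^*$ and $bb^*$. This remains true if we replace any of them by $a'a'^*$ or $b'b'^*$, respectively.

\medskip\noindent\emph{A point of $\mu^{-1}(0)$.}
Let $L$ be the length of $w$. Define a complex representation $M$ of the doubled quiver as follows. Take basis vectors $v_s$, $s\in\BZ/L$, placed at the successive vertices of $w$, and let the $s$-th arrow of $w$ send $v_{s-1}$ to $v_s$. For each displayed backtrack $v_{s-1}\xrightarrow{a}v_s\xrightarrow{a^*}v_{s+1}$, add a basis vector $v_s'$ and set
$$
\phi_{a'}(v_{s-1})=v_s',\qquad\phi_{a'^*}(v_s')=\pm v_{s+1}.
$$
Do the same for $b$ and $b'$. All other matrix entries are zero. The only non-zero terms $\phi_{h^*}\phi_h$ in $\mu(M)$ come from the two branches of these diamonds. We choose the signs so that the two branches cancel, and then $\mu(M)=0$.

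\medskip\noindent\emph{The pole.}
Let $Y\subset\mu^{-1}(0)$ be the closure of the $(T\times G)$-orbit of $M$, and let $R$ be the image under $\iota$ of its structure sheaf. It lies in $\CS_{\Rep_T}$ by \eqref{eqn:zhao}. Use choice (I). By \eqref{eqn:char}, $\Phi(\theta R)$ is the image under $\theta$ of the $T$-character of $\BC[Y]^G$.

Since $Y$ has a dense orbit, $\BC[Y]^G$ is a domain whose weight spaces have dimension at most $1$. A non-zero weight vector lifts to an invariant polynomial on $T^*Z$ of the same weight, which is non-zero at $M$. This polynomial contains a monomial in the non-zero matrix entries of $M$ which is invariant under the diagonal torus of $G$. Such a monomial is a product of full turns around $w$, each using one branch of every diamond. Both branches have weight $q$. So the weight of the monomial is a power of $\chi$, the weight of $w$ as a character of $T$.

Moreover, the composition of the arrows of $w$ fixes $v_0$. Hence one of its powers has non-zero trace, which gives an invariant of weight $\chi^k$ with $k>0$. Thus the character of $\BC[Y]^G$ is $\sum_{k\in\Lambda}\chi^k$, for a non-zero submonoid $\Lambda\subset\BN$. Since $w$ has weight $1$ in $\BK$, we have $\theta(\chi)=\ep^L$. With $d=\gcd(\Lambda)$, we conclude that
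$$
\Phi(\theta R)=\frac1{1-\ep^{dL}}+\text{a polynomial in }\ep.
$$
This has a pole at $\ep=1$ in every characteristic.
\end{proof}

\subsection{}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition in (a) is sufficient by Proposition \ref{prop:acyclic}. Assume the condition in (b). A closed walk of length two has weight $q$, $A$, $B$, $A^2$ or $B^2$, which is not $1$, and no loop has weight $q^{-1}$. So $\oCS=\St=\CS$ by Propositions \ref{prop:cycle} and \ref{prop:wheel}.

Conversely, suppose that the relevant condition fails. If $q=1$ or some loop has weight $1$, apply Lemma \ref{lem:two}. Otherwise, Proposition \ref{prop:fail} gives $\oCS\neq\St$, unless $Q$ is the cycle with one vertex, $q$ is not a root of unity and $q^{-1}\in\{A,B\}$. In that last case $\St\neq\CS$ by Proposition \ref{prop:converse}. As $\oCS\subset\St\subset\CS$, the theorem follows.
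\end{proof}

\section{The $K$-theoretic Hall algebra for non-generic parameters}\label{sec:kha}

\subsection{}
We need the injectivity of $\iota$ over $\CR$, and not only over its fraction field. Variants of the following lemma appear in \cite{D,JN1,SV2,VV}. We include a proof of the form we use.

\begin{lemma}\label{lem:inj}
The map $\iota:K\otimes_{\Rep_T}\CR\to\CV_\CR$ is injective.
\end{lemma}

\begin{proof}
Let $T$ act on $\fg$ by the character $q$. All $K$-groups below are equivariant for $T\times G$. Consider
\begin{align*}
\CC&=\big\{(\phi,\omega)\in Z\times\fg:\ \omega\phi_e=\phi_e\omega\text{ for all }e\in E\big\},\\
F&=\big\{(\phi,\phi^*,\omega)\in T^*Z\times\fg:\ \mathrm{tr}\big(\omega\,\mu(\phi,\phi^*)\big)=1\big\}.
\end{align*}
The equation of $F$ is linear in $\omega$, and also linear in $\phi^*$. So $F$ is a torsor under a vector bundle over $T^*Z\setminus\mu^{-1}(0)$, and likewise over $(Z\times\fg)\setminus\CC$. By the localization sequence, the kernels of $\iota$ and of $K_0(\CC)\to K_0(Z\times\fg)$ are both isomorphic to the cokernel of $K_1(\mathrm{point})\to K_1(F)$. We may therefore work with $\CC$.

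Let $\CC'\subset\CC$ be the locus where $\omega$ is nilpotent. Stratify its complement by the least $k\geq 1$ with $\mathrm{tr}(\omega^k)\neq0$. This trace is an invertible function on its stratum, so $1-q^k$ kills the $K$-theory of the stratum. Hence $K_0(\CC')\otimes\CR\to K_0(\CC)\otimes\CR$ is surjective. It suffices to show that $K_0(\CC')\to K_0(Z\times\fg)$ is injective.

Over the orbit of a nilpotent $\omega_\lambda$, the variety $\CC'$ is a vector bundle $\CC_\lambda$. The ring $K_0(\CC_\lambda)$ is the representation ring of the stabilizer of $\omega_\lambda$. This group is connected, so the ring is a domain. Its maximal torus is the product of $T$ with one factor $\BC^*$, with coordinate $x_p$, for each Jordan block.

The normal space to $\CC_\lambda$ in $Z\times\fg$ at $(0,\omega_\lambda)$ is the sum of $\fg/[\fg,\omega_\lambda]$ and a quotient of $Z$. We claim that it has no trivial weight. The weights of $Z$ all involve some $t_e$. The weights of $\fg/[\fg,\omega_\lambda]$ coming from two different Jordan blocks involve $x_p/x_{p'}$. The part coming from a single block is dual to the span of the functionals $\mathrm{tr}(\omega_\lambda^{k-1}\,\cdot)$ with $k\geq1$, whose weights are $q^{-k}$. This proves the claim, so the Euler class $e_\lambda$ of the normal bundle is non-zero.

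Order the orbits so that the union of each initial segment is closed. A non-zero class in $K_0(\CC')$ is pushed forward from a class $\xi$ over a shortest initial segment. If $\lambda$ is the last orbit of that segment, then $\xi|_{\CC_\lambda}\neq0$ by the localization sequence. The image of $\xi$ in $K_0(Z\times\fg)$ restricts on $\CC_\lambda$ to $e_\lambda\cdot\xi|_{\CC_\lambda}$, which is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kha}]
By \eqref{eqn:zhao} and \eqref{eqn:generic}, the image of $K\otimes\CR$ is a subalgebra of $\CS_\CR=\St_\CR$. The Koszul complex of $\mu$ is supported on $\mu^{-1}(0)$, and its class is
$$
\prod_{i\in I}\prod_{a,b}(1-qz_{ia}/z_{ib})\doteq(1-q)^{\sum_in_i}P_{\bn,1}.
$$
So the image contains every $P_{\bn,g}$.

Theorem \ref{thm:gen} applies over $\CR$, because $D(x_0,x_1)$ is a product of factors $1-t_{h^*}^{-1}$ over loops $h$. Together with Lemma \ref{lem:inj}, it gives $K\otimes\CR\cong\St_\CR$. The second assertion of Theorem \ref{thm:gen} then gives $K\otimes\BK\cong\St_\BK$. The statement about subtori follows from \eqref{eqn:H}, since a non-trivial character of a torus has infinite order.
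\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
If $q=1$ on $H$, or some loop has weight $1$, then some closed walk of length two has weight $1$. In this case $\iota_H$ is not surjective, by Lemma \ref{lem:two}. In all other cases, $\iota_H$ is an isomorphism onto $\St$ by Theorem \ref{thm:kha}. Propositions \ref{prop:wheel} and \ref{prop:converse} show that $\St=\CS$ precisely under the stated conditions.
\end{proof}

\subsection{}
Combining Theorem \ref{thm:kha} with Propositions \ref{prop:acyclic}, \ref{prop:cycle} and \ref{prop:fail}, we also learn when the Hall algebra itself is spherically generated.

\begin{corollary}
Let $Q$ be connected, and let $\BK$ be a field in which $q$ is not a root of unity and no loop has weight $1$. Then $K\otimes_{\Rep_T}\BK$ is generated in minimal degree if and only if either no closed walk has weight $1$, or $Q$ is a cycle and neither $A$ nor $B$ is a root of unity.
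\end{corollary}

For example, let $Q$ be a triangle and let $H\subset T$ be the subtorus $A=1$. Then $K_{H,\loc}\cong\CS$ is described by the wheel conditions, but it is not generated in minimal degree.

\end{document}
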